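\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\sone}{{\mathbb S}^1}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak P}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\tr}{{\sf T}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Signature functions of links and knots]{Signature functions of links, and of knots with a given Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

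\begin{abstract} The signature and nullity of an oriented link are step functions on the unit circle. For every $\mu$, we determine which pairs of functions occur for links of $\mu$ components, with no averaging at the discontinuities. For knots, we determine which pairs occur together with an arbitrary given Alexander polynomial. We also find the least genus, four-genus, and unknotting number of a knot with a given signature function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sone\subset\cc$ be the unit circle, let $\sone_+$ be its open upper half, and let $\sone_*=\sone\setminus\{1\}$. An oriented link $L\subset S^3$ has a signature $s_L(\omega)$ and a nullity $\eta_L(\omega)$ at each $\omega\in\sone_*$. These are {\it step functions}: they are locally constant off a finite set. For any step function $s$ on $\sone_*$, write $s(\omega^\pm)=\lim_{\epsilon\to0^+}s(e^{\pm i\epsilon}\omega)$ and set
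$$\sigma(\omega)=\frac{s(\omega^+)+s(\omega^-)}{2},\qquad J(\omega)=\frac{s(\omega^+)-s(\omega^-)}{2},\qquad D(\omega)=\sigma(\omega)-s(\omega).$$
The first two are also defined at $\omega=1$. The function $\sigma$ is {\it balanced}, meaning that it equals the average of its one-sided limits. We call $J$ the {\it jump} function; $D$ records what is lost in averaging. When $s=s_L$ we write $\sigma_L$ for $\sigma$.

By an {\it Alexander polynomial} we always mean that of a knot: an element $\Delta\in\Lambda=\zz[t,t^{-1}]$ with $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. Its degree is the difference of its highest and lowest exponents.

Livingston~\cite{liv-sig} proved that a balanced integer-valued step function is $\sigma_K$ for a knot $K$ exactly when it is invariant under conjugation, vanishes at $1$, jumps only at roots of Alexander polynomials, and has jumps of equal parity at Galois conjugate points. Conway's survey~\cite[Section 2.2]{conway} records the corresponding question for links as apparently open. We answer it for each number of components, without averaging, and with the nullity prescribed as well.

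\begin{theorem}\label{thm:links} Let $\mu\ge1$, let $s\colon\sone_*\to\zz$ and $\eta\colon\sone_*\to\zz_{\ge0}$ be step functions, and let $\beta=\min\eta$. Then $(s,\eta)=(s_L,\eta_L)$ for some link $L$ of $\mu$ components if and only if:
\begin{enumerate}
\item $s(\overline\omega)=s(\omega)$ and $s(\omega)+\eta(\omega)\equiv\mu-1 \pmod 2$ for all $\omega\in\sone_*$.\vskip.05in
\item $|\sigma(1)|+\beta\le\mu-1$.\vskip.05in
\item If $\omega$ is transcendental, then $s$ is continuous at $\omega$ and $\eta(\omega)=\beta$. If $\eta(\omega)\ge\mu$, then $\omega$ is a root of an Alexander polynomial.\vskip.05in
\item If $\alpha_1,\alpha_2\in\sone_*$ are Galois conjugate algebraic numbers, possibly equal, then
$$\eta(\alpha_1)=\eta(\alpha_2),\qquad J(\alpha_1)\equiv J(\alpha_2)\pmod 2,\qquad |J(\alpha_1)|+|D(\alpha_2)|\le\eta(\alpha_1)-\beta.$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:links} Let $\sigma$ be a balanced integer-valued step function on $\sone$, and let $r$ be the largest integer with $r\le\mu-1$ and $r\equiv\sigma(1)\pmod2$. Then $\sigma=\sigma_L$ for some link of $\mu$ components if and only if $\sigma$ is invariant under conjugation, $|\sigma(1)|\le r$, all discontinuities are algebraic, $J$ has equal parity at Galois conjugate points, and $|J|\le r$ away from the roots of Alexander polynomials.
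\end{corollary}

The case $\mu=1$ of the corollary is Livingston's theorem.

For knots we can also prescribe the Alexander polynomial, and an arithmetic obstruction then appears. If $\delta$ is an irreducible Alexander polynomial, the number field $E_\delta=\qq[t,t^{-1}]/(\delta)$ has the involution $t\mapsto t^{-1}$. Call a nonzero prime ideal $\pp$ of its ring of integers {\it invariant} if the involution preserves it. At such a prime $t$ and $t^{-1}$ have the same valuation, so $t$ is a unit, and the polynomials that vanish modulo $\pp$ form a maximal ideal of $\Lambda$. Let $\calm(\delta)$ be the set of ideals obtained in this way. Let $\calm(1+t)$ be the set of ideals $(p,1+t)$ with $p$ prime.

For an Alexander polynomial $\Delta$, define a graph $\Gamma(\Delta)$. Its vertices are $1+t$ and the irreducible Alexander polynomials that divide $\Delta$. Two vertices are adjacent if their sets $\calm$ intersect. A common ideal contains the resultant, so only finitely many primes need to be examined. We say that $J$ is {\it admissible} for this graph, or for a graph obtained from it by deleting vertices, if every component $\calc$ that does not contain $1+t$ satisfies
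$$J(\calc):=\sum_{\delta\in\calc}\ \sum_{\alpha\in\sone_+,\ \delta(\alpha)=0}J(\alpha)\equiv0\pmod4.$$

\begin{theorem}\label{thm:poly} Let $\Delta$ be an Alexander polynomial and let $\nu(\omega)$ be the multiplicity of $\omega$ as a root of $\Delta$. There is a knot $K$ with $(\Delta_K,s_K,\eta_K)=(\Delta,s,\eta)$ if and only if $(s,\eta)$ satisfies the conditions of Theorem~\ref{thm:links} with $\mu=1$, and:
\begin{enumerate}\setcounter{enumi}{4}
\item For all $\omega\in\sone_*$, $J(\omega)\equiv\nu(\omega)\pmod2$ and $\eta(\omega)+|D(\omega)|\le\nu(\omega)$. If $\nu(\omega)>0$, then $\eta(\omega)>0$.\vskip.05in
\item $J$ is admissible for the graph obtained from $\Gamma(\Delta)$ by deleting each factor of $\Delta$ that has a root $\alpha\in\sone_*$ with $|D(\alpha)|=\eta(\alpha)$.
\end{enumerate}
In this case $K$ can be chosen to have genus $\frac12\deg\Delta$.
\end{theorem}

\begin{corollary}\label{cor:poly} A balanced integer-valued step function $\sigma$ equals $\sigma_K$ for some knot with $\Delta_K=\Delta$ if and only if $\sigma$ is invariant under conjugation, $\sigma(1)=0$, $|J|\le\nu$, $J\equiv\nu\pmod 2$, and $J$ is admissible for $\Gamma(\Delta)$. The knot can be chosen to have genus $\frac12\deg\Delta$.
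\end{corollary}

Our last result gives the best bounds on three geometric invariants that can be deduced from $\sigma_K$. For algebraic $\alpha\in\sone$, let $j(\alpha)$ be the maximum of $|J|$ over the Galois conjugates of $\alpha$ on $\sone$; at transcendental points set $j=0$. Define
$$u_\pm=\frac12\max_{\omega\in\sone}\big(j(\omega)\pm\sigma(\omega)\big),\qquad \Delta_\sigma=\prod_\delta\delta^{\,j(\alpha_\delta)},$$
where $\delta$ runs over the irreducible Alexander polynomials that have a root $\alpha_\delta\in\sone$.

\begin{theorem}\label{thm:min} Let $\sigma$ be the balanced signature function of a knot. Among all knots $K$ with $\sigma_K=\sigma$:
\begin{enumerate}
\item[(a)] The least unknotting number is $u_++u_-$ and the least smooth four-genus is $\max(u_+,u_-)$. A single knot attains both.\vskip.05in
\item[(b)] The least genus is $\frac12\deg\Delta_\sigma$ if $J$ is admissible for $\Gamma(\Delta_\sigma)$, and is $\frac12\deg\Delta_\sigma+1$ otherwise.
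\end{enumerate}
\end{theorem}

We do not treat links of several components with a prescribed polynomial, and we do not claim that one knot attains the minima in both (a) and (b).

Some history will place these results. The functions $s_L$ and $\eta_L$ go back to Levine~\cite{levine} and Tristram~\cite{tristram}. The unaveraged values for knots were studied by Levine~\cite{levine3} and by Cha and Livingston~\cite{cha-livingston}, who proved a linear independence theorem for them. Gilmer and Livingston~\cite{gilmer-livingston} found restrictions on the jumps for links, and our proof of necessity in Theorem~\ref{thm:links} uses their methods. The special role of the roots of knot polynomials in the theory of link signatures appears in work of Nagel and Powell~\cite{nagel-powell}.

The lower bounds in Theorem~\ref{thm:min}(a) are Livingston's~\cite{liv-witt, liv-unknot}; what we add is their sharpness for every $\sigma$. Hermitian matrices of minimal size with given signatures were constructed over $\qq(t)$ in~\cite{liv-witt}, and over ${\mathbb R}[t,t^{-1}]$ by Borodzik and Friedl~\cite{borodzik-friedl}. To obtain knots and links we need such matrices over $\Lambda$.

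The closest predecessor of Theorem~\ref{thm:poly} is due to Bayer-Fluckiger~\cite{bayer1}. She determined the possible jumps when $\Delta$ is monic, $\Delta(-1)=\pm1$, and $\Delta$ is a product of distinct symmetric irreducible polynomials; see~\cite{bayer2} for high-dimensional knots. The graph $\Gamma(\Delta)$ is modeled on the equivalence relation that defines her obstruction group. The underlying localization technique goes back to Stoltzfus~\cite{stoltzfus}.

\section{Definition of the signature and nullity functions}

Let $V$ be the Seifert matrix of a connected genus $g$ surface bounded by a link $L$ of $\mu$ components. In a suitable basis,
\begin{equation}\label{eq:standard}
V-V^\tr=\begin{pmatrix}0&I_g\\-I_g&0\end{pmatrix}\oplus 0_{\mu-1}.
\end{equation}
Conversely, every integer matrix satisfying~\eqref{eq:standard} is the Seifert matrix of a disk with bands having genus $g$ and $\mu$ boundary components. The integers $s_L(\omega)$ and $\eta_L(\omega)$ are the signature and nullity at $t=\omega$ of
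$$W(t)=(1-t)V+(1-t^{-1})V^\tr=(1-t)(V-t^{-1}V^\tr).$$

A bar denotes the involution $t\mapsto t^{-1}$, and elements that it fixes are called {\it symmetric}. We use throughout the variables
$$x=(1-t)(1-t^{-1}),\qquad z=\frac1{1-t},\qquad\text{so that}\qquad \overline z=1-z,\qquad z\overline z=\frac1x.$$
The symmetric Laurent polynomials are the polynomials in $x$, and $x$ maps $\sone_+$ bijectively onto $(0,4)$. Since $x>0$ on $\sone_*$, the signature and nullity can also be computed from
$$\Omega_V=x^{-1}W=V-z(V-V^\tr).$$

An algebraic number $\alpha\in\sone\setminus\{\pm1\}$ is Galois conjugate to $\overline\alpha=\alpha^{-1}$. Its primitive integral minimal polynomial can therefore be multiplied by a power of $t$ to give a symmetric $\delta\in\Lambda$. By Gauss's lemma, $\alpha$ is a root of an Alexander polynomial exactly when $\delta(1)=\pm1$; compare~\cite[Lemma 1]{liv-sig}. No Alexander polynomial vanishes at $-1$.

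\section{Proof of necessity}

Let $(s,\eta)=(s_L,\eta_L)$. We verify the four properties in Theorem~\ref{thm:links}.\vskip.05in

\noindent{\bf Property 1:} The matrix $W(\overline\omega)$ is the transpose of $W(\omega)$. The sum $s+\eta$ has the parity of the size of $W$, which is $2g+\mu-1$.\vskip.05in

\noindent{\bf Property 2:} As $\theta\to0^+$, the matrix $\theta^{-1}W(e^{i\theta})$ converges to $-i(V-V^\tr)$, which has $g$ positive and $g$ negative eigenvalues. Thus, for small $\theta>0$, $W(e^{i\theta})$ has at least $g$ eigenvalues of each sign, and $|s|+\eta\le\mu-1$ there.\vskip.05in

\noindent{\bf Property 3:} The number $\beta$ is the nullity of $W$ over $\qq(t)$. We have $\eta=\beta$ off the roots of a nonzero minor of maximal size, and the signature is continuous wherever the rank is locally constant.

Suppose that $\eta(\omega)\ge\mu$. By Property (2), $\eta(\omega)>\beta$, so $\omega$ is algebraic. The rank of $W(\omega)$ is less than $2g$, so the primitive minimal polynomial $\delta$ of $\omega$ divides, in $\Lambda$, every $2g\times2g$ minor of $V-t^{-1}V^\tr$. By~\eqref{eq:standard}, one of these minors has value $1$ at $t=1$. Hence $\delta(1)=\pm1$.\vskip.05in

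\noindent{\bf Property 4:} At $-1$ we have $J=0$ by symmetry. On moving away from $-1$, exactly $\eta(-1)-\beta$ zero eigenvalues become nonzero, so $|D(-1)|\le\eta(-1)-\beta$.

Now let $\delta$ be the symmetric minimal polynomial of $\alpha_1\ne-1$. We diagonalize $W$ over the localization of $\qq[t,t^{-1}]$ at $(\delta)$, as in~\cite{gilmer-livingston}. A nonzero hermitian matrix over this ring can be divided by a power of $\delta$ so that it is nonzero modulo $\delta$. The residue field has characteristic $0$, so some vector then pairs with itself to give a unit, and this vector splits off. By induction, $W$ is congruent to a diagonal matrix with $\beta$ zero entries and with other entries of the form $c\delta^e$, where $c$ is a symmetric unit. The change of basis is invertible near every root of $\delta$.

Suppose that $a$ of the exponents are odd and $b$ are even and positive. At any root $\alpha\in\sone$ of $\delta$, we find that $\eta(\alpha)=\beta+a+b$, that $J(\alpha)$ is a sum of $a$ terms $\pm1$, and that $D(\alpha)$ is a sum of $b$ terms $\pm1$. Since $a$ and $b$ do not depend on $\alpha$, Property (4) follows.

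\section{Proof of sufficiency}

\subsection{From hermitian matrices to links}
Fix integers $p,q,m\ge0$. Set $n=p+q$, $N=n+m$, and $I_{p,q}=I_p\oplus-I_q$. The following lemma is a Seifert matrix version of the surgery constructions of Levine~\cite{levine2} and Kondo~\cite{kondo}.

\begin{lemma}\label{lem:realize} Let $M=(I_{p,q}\oplus T)+xH$, where $T$ is a symmetric $m\times m$ integer matrix and $H$ is a hermitian $N\times N$ matrix over $\Lambda$. There is a link $L$ of $m+1$ components such that, on $\sone_*$,
$$s_L=\sign M-(p-q),\qquad \eta_L=\nul M.$$
If $m=0$, then $L$ can be chosen so that it is unknotted by $p$ crossing changes of one sign and $q$ of the other.
\end{lemma}

\begin{proof} Expand the positive powers of $t$ in terms of $z^{-1}=1-t$ and the negative powers in terms of $\overline z^{\,-1}$. This gives integer matrices $H_i$ with
$$H=H(1)+\sum_{i=1}^\ell\big(z^{-i}H_i+\overline z^{\,-i}H_i^\tr\big).$$
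We define two matrices of size $g=(\ell+1)N$, with $N\times N$ blocks indexed from $0$ to $\ell$. The symmetric matrix $R$ has blocks $R_{00}=H(1)$, $R_{0i}=H_i$, and $R_{i0}=H_i^\tr$. The nilpotent matrix $S$ has blocks $S_{i+1,i}=I_N$. All other blocks are zero. Let
$$V_0=\begin{pmatrix}0&S\\S^\tr-I&R\end{pmatrix},\qquad\text{so that}\qquad \Omega_{V_0}=\begin{pmatrix}0&S-zI\\S^\tr-\overline zI&R\end{pmatrix}.$$
At each point of $\sone_*$, $\Omega_{V_0}$ is nonsingular with a half-size block of zeros, so it has signature $0$. The upper left $g\times g$ block of its inverse is $-\overline G^\tr RG$, where $G=(zI-S)^{-1}$. The first block column of $G$ has entries $z^{-1}I_N,\ldots,z^{-\ell-1}I_N$. Hence the upper left $N\times N$ block of $\Omega_{V_0}^{-1}$ is $-xH$.

Let $C_1$ consist of the first $n$ columns of $I_{2g}$ and let $C_2$ consist of the next $m$. The matrix
$$V=\begin{pmatrix}V_0-C_1I_{p,q}C_1^\tr&C_2\\C_2^\tr&T\end{pmatrix}$$
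satisfies~\eqref{eq:standard} with $\mu=m+1$. Now consider
$$\begin{pmatrix}\Omega_{V_0}&C_1&C_2\\C_1^\tr&I_{p,q}&0\\C_2^\tr&0&T\end{pmatrix}.$$
Splitting off the middle block shows that this is congruent to $I_{p,q}\oplus\Omega_V$. Splitting off the first block shows that it is congruent to $\Omega_{V_0}\oplus M$. Thus any link with Seifert matrix $V$ has the stated signature and nullity.

For the last statement, we realize $V_0$ on a surface bounded by the unknot, using simple closed curves $a_1,\ldots,a_g,b_1,\ldots,b_g$ that are disjoint except that $a_i$ meets $b_i$ once. We do this by induction on $g$, for any strictly lower triangular $S$ and symmetric $R$. The row and column of $a_1$ are zero except for $V_0(b_1,a_1)=-1$. Deleting $a_1$ and $b_1$ leaves a matrix of the same type, which is realized by a surface $F'$.

Attach a tube to $F'$ along an arc that leaves and returns on the same side, with ends close together and away from the earlier curves. Let $a_1$ be the meridian of the tube and let $b_1$ run once along it. The choice of side and of orientation gives the required row and column for $a_1$. By Alexander duality, the arc can be chosen so that $b_1$ has any given linking numbers with the earlier curves. Twisting $b_1$ around the tube adjusts its self-linking to any value. This completes the induction.

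View the resulting surface as a disk with bands. If $m=0$, then $V$ is obtained by adding a full twist to the band of each of $a_1,\ldots,a_n$, with $p$ twists of one sign and $q$ of the other. Each twist is undone by one crossing change in the boundary.
\end{proof}

\subsection{Proof of sufficiency}
Suppose that $(s,\eta,\mu)$ satisfies Properties (1)--(4). Then so does $(s,\eta-\beta,\mu-\beta)$. Adding a zero row and column to a Seifert matrix leaves $s$ unchanged and increases both $\eta$ and $\mu$ by one. We can therefore assume that $\beta=0$. By Lemma~\ref{lem:realize}, it remains to prove the following, which we apply with $p$ and $q$ large.

\begin{theorem}\label{thm:matrix} Let $(s,\eta)$ satisfy Properties (1)--(4) with $\beta=0$ and $\mu=m+1$. Suppose that
$$2p+m\ge\eta-s\qquad\text{and}\qquad 2q+m\ge\eta+s$$
on $\sone_*$. Then some matrix $M$ as in Lemma~\ref{lem:realize} has signature $s'=s+p-q$ and nullity $\eta$ at every point of $\sone_*$.
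\end{theorem}

\begin{proof} The hypotheses and Property (1) give
\begin{equation}\label{eq:parity}
|s'|\le N-\eta,\qquad s'\equiv N-\eta\pmod2,\qquad J+D\equiv\eta\pmod2.
\end{equation}
For the last of these, note that $J(\omega)+D(\omega)=s(\omega^+)-s(\omega)$ and that $\eta=0$ off a finite set.

Let $\delta_1,\ldots,\delta_k$ be the distinct symmetric primitive minimal polynomials of the points of $\sone_+$ where $\eta>0$. Let $\Pi=x(4-x)\delta_1\cdots\delta_k$, and let $\Sigma\subset\sone$ be its zero set. By Properties (3) and (4), off $\Sigma$ we have $\eta=0$ and $s$ is locally constant.\vskip.05in

\noindent{\bf Step 1: Local models.} To each factor of $\Pi$ we assign a diagonal $N\times N$ matrix over $\qq[x]$.

To $x$ we assign $xI_{p,q}\oplus T_0$, where $T_0$ is diagonal with entries $\pm1$ and has signature $\sigma(1)$. Properties (1) and (2) permit this.

To $4-x$ we assign a matrix whose first $N-\eta(-1)$ entries are $\pm1$, with sum $s'(-1)$, and whose other entries are $\pm(4-x)$, with signs summing to $D(-1)$. Since $J(-1)=0$, this is possible by~\eqref{eq:parity} and Property (4).

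On the unit roots of $\delta_i$, $\eta$ has a constant value. Write it as $a+b$, where $b$ is the maximum of $|D|$ on those roots. By~\eqref{eq:parity} and Property (4), at each of them we have $|J|\le a$ and $|D|\le b$, with $J\equiv a$ and $D\equiv b$ modulo $2$. We take $N-a-b$ entries of the form $c$, followed by $a$ entries $c\delta_i$ and $b$ entries $c\delta_i^2$, with a separate $c\in\qq[x]$ prime to $\delta_i$ in each entry. By interpolation, the signs of each $c$ at the roots $\alpha\in\sone_+$ of $\delta_i$ can be chosen arbitrarily. Choose them so that at each $\alpha$ the first group has signature $s'(\alpha)$, the second has jump $J(\alpha)$, and the signs in the third sum to $D(\alpha)$.

The Chinese Remainder Theorem gives a diagonal matrix $B$ over $\qq[x]$ that agrees with each model modulo the cube of the corresponding factor. At the points of $\sone_*$ in some neighborhood of $\Sigma$, $B$ has signature $s'$ and nullity $\eta$.\vskip.05in

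\noindent{\bf Step 2: A continuous solution.} The nonsingular complex hermitian matrices of a given size and signature form a path-connected space. We can therefore interpolate across the arcs of $\sone_+\setminus\Sigma$ and extend by conjugation. This gives a continuous family $Y$ of hermitian matrices on $\sone$ such that $Y=B$ near $\Sigma$, $Y(\overline\omega)=\overline{Y(\omega)}$, and $Y$ has signature $s'$ and nullity $\eta$ on all of $\sone_*$.\vskip.05in

\noindent{\bf Step 3: A correction at $t=1$.} Let $d$ be the product of those $\delta_i$ for which $\delta_i(1)=\pm1$. Set
$$M_0=d^2I_{p,q}\oplus0_m,\qquad Y_\rho=Y+\rho M_0.$$
We claim that there are $\rho_0,\kappa>0$ such that, for all $0\le\rho\le\rho_0$, the family $Y_\rho$ has signature $s'$ and nullity $\eta$ on $\sone_*$, and the operator norm satisfies
\begin{equation}\label{eq:bound}
\|\Pi^3Y_\rho^{-1}\|\le\kappa\quad\text{on }\sone\setminus\Sigma.
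\end{equation}

Near $\Sigma$, both $Y$ and $M_0$ are diagonal. Near $1$, each nonzero entry of $M_0$ has the sign that the corresponding entry of $Y$ has off $1$. Near any other $\alpha\in\Sigma$, the ratio of each diagonal entry of $M_0$ to that of $Y$ is bounded. Indeed, if $d(\alpha)=0$, this holds because the exponents in the model are at most $2$. If $d(\alpha)\ne0$, then $\eta(\alpha)\le m$ by Property (3), so the first $n$ entries of $Y(\alpha)$ are nonzero.

Thus, on a fixed neighborhood of $\Sigma$ with the point $1$ removed, and for all small $\rho\ge0$, each diagonal entry of $Y_\rho$ is that of $Y$ multiplied by a number no less than $\frac12$. Since $\Pi^3Y^{-1}$ is bounded, the claim holds there. Outside that neighborhood it holds by compactness.\vskip.05in

\noindent{\bf Step 4: Approximation.} The function $X=(Y-B)/\Pi^3$ extends by zero over $\Sigma$. It is continuous and hermitian, and $X(\overline\omega)=\overline{X(\omega)}$. Its Fourier coefficients $X_i$ are therefore real and satisfy $X_{-i}=X_i^\tr$. By Fej\'er's theorem there is a hermitian matrix $Q$ over $\qq[t,t^{-1}]$ with $\|Q-X\|<1/\kappa$ on $\sone$. Choose an integer $h\ge1/\rho_0$ that clears the denominators of $B$ and $Q$, and set
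$$M=M_0+h(B+\Pi^3Q).$$
This is a hermitian matrix over $\Lambda$. The difference $M-(I_{p,q}\oplus hT_0)$ is divisible by $x$ over $\qq$, and hence over $\zz$. So $M$ has the form required in Lemma~\ref{lem:realize}. Finally,
$$h^{-1}M=Y_{1/h}+\Pi^3(Q-X).$$
On $\Sigma$ this equals $Y_{1/h}$. Off $\Sigma$, inequality~\eqref{eq:bound} shows that the segment joining it to $Y_{1/h}$ consists of nonsingular matrices. Hence $M$ has signature $s'$ and nullity $\eta$ on $\sone_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:links}] For a link, Property (1) gives $\mu-1-\beta\equiv\sigma(1)\pmod 2$, so $\mu-1-\beta\le r$. The stated conditions then follow from Properties (1)--(4).

Conversely, take $s=\sigma$ and $\eta=\mu-1-r+j$. The jumps are integers, so all one-sided limits of $\sigma$ have the parity of $\sigma(1)$. Hence $\sigma+j\equiv\sigma+J\equiv r\pmod2$, which gives Property (1). Since $D=0$ and $\beta=\mu-1-r$, Properties (2)--(4) are immediate.
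\end{proof}

\section{Knots with a given Alexander polynomial}

\subsection{Background}
A {\it Seifert space} is a finite-dimensional $\qq[z]$--module $U$ with a nonsingular alternating $\qq$--bilinear form, such that $\langle zu,v\rangle=\langle u,\overline zv\rangle$ and the characteristic polynomial of $z$ has integer coefficients. The form $V(u,v)=\langle zu,v\rangle$ satisfies $V(u,v)-V(v,u)=\langle u,v\rangle$. Using $\Omega_V$, we associate functions $s$, $\eta$, $J$, and $D$ to $U$; they add under orthogonal sums.

By a {\it lattice} in $U$ we mean a $\zz$--lattice $\call$ of full rank with $z\call\subset\call$. Its dual $\call^\#$ is also a lattice. We call $U$ {\it integral} if $\call=\call^\#$ for some lattice. In that case $V$ restricts on $\call$ to the Seifert form of a knot, on a surface of genus $\frac12\dim U$. Conversely, every Seifert matrix of a knot defines an integral Seifert space.

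An Alexander polynomial $\Delta$ of degree $2g$ is a polynomial in $x$ of degree $g$ with constant term $1$. Since $-1/x=z^2-z$, the expression $P_\Delta=(-x)^{-g}\Delta$ is a monic symmetric polynomial in $\zz[z]$ of degree $2g$. If $A$ and $Z$ are the matrices of $\langle\ ,\ \rangle$ and of multiplication by $z$, then
\begin{equation}\label{eq:omega}
\Omega_V=(Z^\tr-zI)A.
\end{equation}
Taking determinants shows that for a knot $K$, the characteristic polynomial of $Z$ is $P_{\Delta_K}$ times a power of $z^2-z$.

For irreducible $\delta$ we have $E_\delta=\qq[z]/(P_\delta)$. An invariant prime contains neither $z$ nor $\overline z$, since $z+\overline z=1$. Because $\Lambda[z]$ is a localization of both $\Lambda$ and $\zz[z]$, we can and will regard the elements of $\calm(\delta)$ as maximal ideals of $\zz[z]$. The condition that an ideal contain $1+t$ becomes the condition that it contain $2z-1=(1+t)/(1-t)$.

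Let $\cala=\qq[z]/(P_\delta^e)$, with $\delta$ irreducible and $e\ge1$. Represent its elements by polynomials of degree less than $e\deg\delta$, and let $\lambda\colon\cala\to\qq$ be the coefficient of $z^{e\deg\delta-1}$. Then $\lambda(\overline u)=-\lambda(u)$. The pairing $\lambda(uv)$ is unimodular on $\zz[z]/(P_\delta^e)$, since its matrix has ones on the antidiagonal and zeros above it. For a symmetric unit $c\in\cala$, the formula
$$\langle u,v\rangle=\lambda(cu\overline v)$$
therefore makes $\cala$ a Seifert space. We call it the {\it block} $U(\delta,e,c)$, and we call it odd or even according to the parity of $e$. For a root $\alpha\in\sone$ of $\delta$, let $c_\alpha$ be the value of $c$ at $z=1/(1-\alpha)$; it is real and nonzero.

The first lemma is a form of Milnor's decomposition~\cite{milnor}.

\begin{lemma}\label{lem:blocks} The Seifert space of a knot $K$ is an orthogonal sum of blocks and an integral space with $\eta=0$. The exponents of the blocks belonging to $\delta$ sum to the exponent of $\delta$ in $\Delta_K$.
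\end{lemma}

\begin{proof} Two primary components are orthogonal unless the involution carries the prime of one to that of the other. The components whose primes are not preserved can be grouped into two dual isotropic submodules. Their sum is integral: take a lattice in one and its dual in the other. It has $\eta=0$, since the minimal polynomial of a point of $\sone$ is preserved up to a unit.

Each remaining component has minimal polynomial $P_\delta^e$ for some $\delta$ and $e$. On it there is a unique $\cala$--valued hermitian form $\phi$ with $\langle au,v\rangle=\lambda(a\phi(u,v))$ for all $a\in\cala$. By nonsingularity and the minimality of $e$, some value of $\phi$ is a unit, and we can arrange that $\phi(u,v)=1$. One of $u$, $v$, and $u+v$ then pairs with itself to give a unit. It generates a block, which splits off. Now use induction.
\end{proof}

\begin{lemma}\label{lem:signs} The block $U(\delta,e,c)$ has nullity $1$ at each root $\alpha\in\sone_+$ of $\delta$, and nullity $0$ away from the roots of $\delta$. There are signs $\epsilon_\alpha$, depending only on $\delta$ and alternating along $\sone_+$, such that
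$$(J(\alpha),D(\alpha))=\begin{cases}(\epsilon_\alpha\sign c_\alpha,\ 0)&\text{if $e$ is odd,}\\(0,\ \sign c_\alpha)&\text{if $e$ is even.}\end{cases}$$
\end{lemma}

\begin{proof} The nullity is given by~\eqref{eq:omega}, since the module is cyclic. Let $\omega\ne\alpha$ be close to $\alpha$, let $w=1/(1-\omega)$, and let $v$ be the coordinate vector of $1\in\cala$. Extending $\lambda$ linearly over $\cc$, we obtain from~\eqref{eq:omega} that
$$(Av)^\tr\,\Omega_V(\omega)^{-1}(Av)=-\lambda\Big(\frac{c}{z-w}\Big)=\frac{c(w)}{P_\delta(w)^e}.$$
The second equality holds because $c/(z-w)$ is represented by the polynomial
$$\frac{c(z)-c(w)P_\delta(z)^e/P_\delta(w)^e}{z-w}.$$
The value $c(w)/P_\delta(w)^e$ tends to infinity in absolute value as $\omega\to\alpha$. All eigenvalues of $\Omega_V(\omega)$ but one stay away from zero, so the remaining eigenvalue has the sign of $c_\alpha P_\delta(w)^e$. Let $\epsilon_\alpha$ be the sign of $P_\delta(w)$ just after $\alpha$. These signs alternate because the roots of $\delta$ are simple.
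\end{proof}

Let $\mm$ be a maximal ideal of $\zz[z]$ with $\overline\mm=\mm$. Choose a lattice with $\call\subset\call^\#$, and let $\partial_\mm(U)\in\zz/2$ be the parity of the number of composition factors $\zz[z]/\mm$ in $\call^\#/\call$. For $\call'\subset\call$, the modules $\call/\call'$ and $(\call')^\#/\call^\#$ are dual, so this parity is independent of the lattice. It adds under orthogonal sums and vanishes for all but finitely many $\mm$. The next lemma is the version we need of the localization sequences in~\cite{stoltzfus, bayer-taelman}.

\begin{lemma}\label{lem:integral} A Seifert space $U$ is integral if and only if $\partial_\mm(U)=0$ for all $\mm$. If $2z-1\in\mm$, then $\partial_\mm(U)=0$ always.
\end{lemma}

\begin{proof} Choose $\call$ maximal subject to $\call\subset\call^\#$. The finite module $\calt=\call^\#/\call$ has a nonsingular alternating $\qq/\zz$--valued form with no nonzero isotropic submodule. Every simple submodule is therefore nonsingular and splits off. Thus $\calt$ is an orthogonal sum of fields $\zz[z]/\mm$ with $\overline\mm=\mm$.

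If $2z-1\in\mm$, this field is a cyclic group. It has no nonzero alternating form and does not occur. Otherwise the involution of the field is nontrivial, and the form on a summand is $\operatorname{Tr}(\gamma u\overline v)/p$, where $p$ is the characteristic and $\overline\gamma=-\gamma\ne0$. Suppose that two summands have the same $\mm$, with coefficients $\gamma$ and $\gamma'$. Norm maps of finite fields are onto, so $-\gamma/\gamma'=a\overline a$ for some $a$. The submodule $\{(u,au)\}$ is then isotropic, a contradiction. Hence each $\mm$ occurs at most once, and $\calt=0$ if all $\partial_\mm(U)$ vanish. The converse is clear.
\end{proof}

\begin{lemma}\label{lem:residue} If $2z-1\notin\mm$, then $\partial_\mm(U(\delta,e,c))\equiv e\sum v_\pp(c)\pmod2$, where the sum is over the invariant primes $\pp$ of $E_\delta$ lying over $\mm$.
\end{lemma}

\begin{proof} Multiplying $c$ by the square of an integer, we can assume that $c\in\zz[z]$. For $\call=\zz[z]/(P_\delta^e)$ we have $\call^\#=c^{-1}\call$, so $\call^\#/\call\cong\call/c\call$. The module $\call$ is filtered by $e$ copies of $\zz[z]/(P_\delta)$, on which $c$ is injective, and this ring has finite index in the ring of integers $\calo$ of $E_\delta$. By the snake lemma, the number of factors $\zz[z]/\mm$ in $\call/c\call$ is $e$ times the number in $\calo/c\calo$. The latter number is
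$$\sum_{\pp\mid\mm}v_\pp(c)\,[\calo/\pp:\zz[z]/\mm].$$
The terms for primes that are not invariant occur in equal pairs. For invariant $\pp$ the degree is odd. Otherwise $\zz[z]/\mm$ would lie in the subfield of index two of $\calo/\pp$, which the involution fixes, whereas $z-\overline z\notin\mm$.
\end{proof}

Let $F_\delta=\qq(x)\subset E_\delta$ be the fixed field of the involution. The places of $F_\delta$ that do not split in $E_\delta$ correspond to the roots $\alpha\in\sone_+$ of $\delta$ and to the invariant primes $\pp$. An element $c\in F_\delta^\times$ is a local norm at every split place, and it is a local norm at $\alpha$ exactly when $c_\alpha>0$. If $2z-1\notin\pp$, then $\pp$ is unramified over $F_\delta$, and $c$ is a local norm there exactly when $v_\pp(c)$ is even.

\begin{lemma}\label{lem:hilbert} Each $c\in F_\delta^\times$ fails to be a local norm at a finite, even number of places. Every finite set of nonsplit places of even cardinality is the set of such places for some $c$.
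\end{lemma}

\begin{proof} These are Hilbert's reciprocity law and its converse; see~\cite[71:18, 71:19, 71:19a]{omeara}.
\end{proof}

\begin{lemma}\label{lem:sum} Let $\Gamma$ be obtained from $\Gamma(\Delta)$ by deleting some factors of $\Delta$. Let $U$ be an orthogonal sum of blocks and an integral space with $\eta=0$, and suppose that every odd block belongs to a vertex of $\Gamma$. If $\calc$ is a component of $\Gamma$ that does not contain $1+t$, and $\calm(\calc)=\bigcup_{\delta\in\calc}\calm(\delta)$, then the jump function of $U$ satisfies
$$J(\calc)\equiv2\sum_{\mm\in\calm(\calc)}\partial_\mm(U)\pmod4.$$
\end{lemma}

\begin{proof} No ideal in $\calm(\calc)$ contains $2z-1$ or belongs to $\calm(\delta)$ for a vertex outside $\calc$. By Lemmas~\ref{lem:signs} and~\ref{lem:residue}, only the odd blocks $U(\delta,e,c)$ with $\delta\in\calc$ contribute to either side. Consider one of them.

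Lemma~\ref{lem:hilbert}, applied to $-1$, shows that $\delta$ has an even number of roots on $\sone_+$, so $\sum\epsilon_\alpha=0$. If $c_\alpha<0$ at exactly $k$ of these roots, the block thus contributes $2k$ modulo $4$ to the left side. Lemma~\ref{lem:hilbert}, applied to $c$, gives $k\equiv\sum v_\pp(c)\pmod2$, summed over all invariant primes. By Lemma~\ref{lem:residue}, the block contributes $2k$ to the right side also.
\end{proof}

\subsection{Proof of necessity in Theorem~\ref{thm:poly}}
Decompose the Seifert space of $K$ as in Lemma~\ref{lem:blocks}. Away from the roots of $\Delta$ we have $\eta=J=D=0$. Suppose that $\delta$ has $a$ odd blocks and $b$ even blocks, and let $\alpha\in\sone$ be a root of $\delta$. By Lemma~\ref{lem:signs},
$$\eta(\alpha)=a+b,\qquad|D(\alpha)|\le b,\qquad a+2b\le\nu(\alpha),\qquad J(\alpha)\equiv a\equiv\nu(\alpha)\pmod2.$$
This gives Property (5). If $|D(\alpha)|=\eta(\alpha)$, then $a=0$, so the factors deleted in Property (6) have no odd blocks. Since every $\partial_\mm$ vanishes, Lemma~\ref{lem:sum} gives Property (6).

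\subsection{Proof of sufficiency in Theorem~\ref{thm:poly}}
Let $\Gamma$ be the graph in Property (6). We first build a Seifert space with the required invariants, and then alter it to make it integral.

Let $\delta$ be an irreducible Alexander polynomial with exponent $\nu>0$ in $\Delta$. If it has no roots on $\sone$, take $\nu$ copies of $U(\delta,1,1)$. Otherwise define $a$ and $b$ as in Step 1 of the proof of Theorem~\ref{thm:matrix}. By Property (5), $a+b\ge1$, $a+2b\le\nu$, and $a\equiv\nu\pmod2$. Hence $\nu$ is a sum of $a$ positive odd integers and $b$ positive even integers. Take blocks with these exponents. Their coefficients $c$ are polynomials in $z\overline z=1/x$, so the signs $c_\alpha$ for $\alpha\in\sone_+$ can be chosen arbitrarily. By Lemma~\ref{lem:signs}, we can choose them to give the prescribed $J(\alpha)$ and $D(\alpha)$.

What remains of $\Delta$ is an Alexander polynomial $\Delta_0$ with no roots on $\sone$. For it we take $\qq[z]/(P_{\Delta_0})$ with the form $\lambda(u\overline v)$, where $\lambda$ is again the top coefficient. This space is integral and has $\eta=0$. The orthogonal sum $U$ of all these spaces has characteristic polynomial $P_\Delta$ and the prescribed $\eta$, $J$, and $D$. A factor $\delta$ has an odd block exactly when it is a vertex of $\Gamma$.

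Let $\delta\ne1+t$ be a vertex, and let $\mm,\mm'\in\calm(\delta)$ be distinct. Choose invariant primes $\pp$ and $\pp'$ of $E_\delta$ over them. By Lemma~\ref{lem:hilbert}, some $c'\in F_\delta^\times$ fails to be a local norm at exactly these two places. Write $c'$ as a polynomial in $z\overline z$ and multiply the coefficient of one odd block of $\delta$ by it. Since all $c'_\alpha$ are positive, $\eta$, $J$, and $D$ are unchanged. By Lemmas~\ref{lem:integral} and~\ref{lem:residue}, $\partial$ changes precisely at those of $\mm$ and $\mm'$ that do not contain $2z-1$.

This move can be applied along any chain of ideals in which consecutive terms lie in a common $\calm(\delta)$, with $\delta\ne1+t$ a vertex. The changes at the interior terms cancel. Every $\mm$ with $\partial_\mm(U)\ne0$ lies in $\calm(\delta)$ for some vertex $\delta\ne1+t$; let $\calc$ be the component of $\delta$.
\begin{itemize}
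\item If $\calc$ contains $1+t$, then a chain joins $\mm$ to an ideal containing $2z-1$. We can thus make $\partial_\mm$ zero without changing any other value of $\partial$.\vskip.05in
\item If not, then any two ideals of $\calm(\calc)$ are joined by a chain. By Lemma~\ref{lem:sum} and Property (6), $\partial$ is nonzero at an even number of them, and we remove these in pairs.
\end{itemize}
After finitely many moves, $U$ is integral by Lemma~\ref{lem:integral}. It yields a Seifert matrix of size $\deg\Delta$, and hence a knot of genus $\frac12\deg\Delta$ with the prescribed $\Delta$, $\eta$, $J$, and $D$. Since $\sigma(1)=0$, the functions $J$ and $D$ determine $s$. This proves Theorem~\ref{thm:poly}.

\begin{proof}[Proof of Corollary~\ref{cor:poly}] For sufficiency, take $s=\sigma$ and $\eta=\nu$. Then $s+\eta\equiv\sigma+J\equiv0\pmod2$, the other conditions are immediate, and no vertex is deleted.

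For necessity, Properties (4) and (5) give $|J|\le\nu$ and $J\equiv\nu\pmod2$. By Property (4), $J$ vanishes at every unit root of a deleted factor. A component of $\Gamma(\Delta)$ that does not contain $1+t$ is a union of deleted vertices and of components to which Property (6) applies. Hence $J$ is admissible for $\Gamma(\Delta)$.
\end{proof}

\noindent{\bf Example.} The polynomials $\delta_1=1-6x+2x^2$ and $\delta_2=1-10x+3x^2$ are irreducible, have two roots on $\sone_+$, and take the value $9$ at $t=-1$. Only the prime $3$ can join either of them to $1+t$. The element $\zeta=2z-1$ satisfies $\zeta^4+22\zeta^2+9=0$ and $\zeta^4+38\zeta^2+9=0$, respectively. The fields are thus
$$E_{\delta_1}=\qq(\sqrt{-7},\sqrt{-1}),\qquad E_{\delta_2}=\qq(\sqrt{-11},\sqrt{-2}),$$
with complex conjugation as the involution. In the first case $3$ is inert in both imaginary quadratic subfields, so the primes over $3$ are invariant and $\Gamma(\delta_1)$ is connected. In the second case $3$ splits completely, and $\Gamma(\delta_2)$ has no edge. Therefore knots with polynomial $\delta_1$ realize each of the values $\sigma_K(-1)=-4,0,4$, while every knot with polynomial $\delta_2$ has $\sigma_K(-1)=0$. Taking $J=1$ at both roots in $\sone_+$ of $\delta_1$, or of $\delta_2$, shows that both cases of Theorem~\ref{thm:min}(b) occur.

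\section{Genus and unknotting number}

\begin{proof}[Proof of Theorem~\ref{thm:min}(a)] Let $\alpha\in\sone$ be algebraic. Livingston proved that unknotting $K$ requires at least $\frac12(j(\alpha)+\sigma_K(\alpha))$ crossing changes from negative to positive and at least $\frac12(j(\alpha)-\sigma_K(\alpha))$ from positive to negative~\cite[Theorem 3]{liv-unknot}. He also proved that $2g_4(K)\ge j(\alpha)+|\sigma_K(\alpha)|$; see~\cite{liv-witt} or~\cite[Sections 2.3 and 3.1]{liv-unknot}. The algebraic points are dense in $\sone$ and include all discontinuities, so these give the two lower bounds.

As in the proof of Corollary~\ref{cor:links}, the pair $(s,\eta)=(\sigma,j)$ satisfies Properties (1)--(4) with $\mu=1$. Apply Theorem~\ref{thm:matrix} and Lemma~\ref{lem:realize} with $m=0$, $p=u_-$, and $q=u_+$. The resulting knot has signature function $\sigma$ and is unknotted by $u_-$ crossing changes of one sign and $u_+$ of the other.

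These changes trace out an immersed disk in $B^4$. A pair of double points of opposite sign can be removed by adding a tube, and a single double point by inserting an annulus. Each operation raises the genus by one, so $g_4(K)\le\max(u_+,u_-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}(b)] If $\sigma_K=\sigma$, then $\Delta_\sigma$ divides $\Delta_K$, by Corollary~\ref{cor:poly}. The genus of $K$ is thus at least $\frac12\deg\Delta_\sigma$, and equality forces $\Delta_K=\Delta_\sigma$. The pair $(\Delta_\sigma,\sigma)$ satisfies every condition of that corollary except perhaps admissibility. So equality is attained exactly when $J$ is admissible for $\Gamma(\Delta_\sigma)$.

It remains to attain genus $\frac12\deg\Delta_\sigma+1$. For an integer $r<0$, the Alexander polynomial $\psi=1-rx$ has degree $2$ and no roots on $\sone$, and $P_\psi=z^2-z+r$. By Corollary~\ref{cor:poly}, it suffices to choose $r$ so that $\Gamma(\psi\Delta_\sigma)$ is connected.

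Let $\delta$ be an irreducible factor of $\Delta_\sigma$. By the Chebotarev density theorem, the primes of $F_\delta$ that are inert in $E_\delta$ have density $\frac12$. The primes of residue degree greater than one over $\qq$ have density $0$. We can therefore choose an inert prime of $F_\delta$ that does not divide $(2z-1)^2$ and has residue field $\zz/p_\delta$, with the primes $p_\delta$ distinct from each other and from $3$. Modulo this prime, $z\overline z$ equals an integer $r_\delta$, and $z\ne\overline z$. Hence $z^2-z+r_\delta$ is irreducible modulo $p_\delta$, and
$$(p_\delta,\ z^2-z+r_\delta)\in\calm(\delta).$$

Choose $r<0$ with $r\equiv4\pmod9$ and $r\equiv r_\delta\pmod{p_\delta}$ for every $\delta$. The discriminant $1-4r$ of $P_\psi$ is divisible by $3$ exactly once. So $\psi$ is irreducible, and $3$ ramifies in $E_\psi$. The prime over $3$ is invariant and contains $2z-1$, whose square is $1-4r$. Thus $\psi$ is adjacent to $1+t$. Each $p_\delta$ is inert in $E_\psi$, so the displayed ideal lies in $\calm(\psi)$, and $\psi$ is adjacent to $\delta$. The graph is connected, as required.
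\end{proof}

\begin{thebibliography}{99}

\bibitem{bayer1} E.~Bayer-Fluckiger, {\em Isometries of lattices and Hasse principles}, arXiv:2001.07094.

\bibitem{bayer2} E.~Bayer-Fluckiger, {\em Alexander polynomials and signatures of some high-dimensional knots}, arXiv:2202.03027.

\bibitem{bayer-taelman} E.~Bayer-Fluckiger and L.~Taelman, {\em Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. {\bf 22} (2020), 3467--3490.

\bibitem{borodzik-friedl} M.~Borodzik and S.~Friedl, {\em The unknotting number and classical invariants II}, Glasg. Math. J. {\bf 56} (2014), 657--680.

\bibitem{cha-livingston} J.~C.~Cha and C.~Livingston, {\em Knot signature functions are independent}, Proc. Amer. Math. Soc. {\bf 132} (2004), 2809--2816.

\bibitem{conway} A.~Conway, {\em The Levine-Tristram signature: a survey}, 2019--20 MATRIX Annals, MATRIX Book Ser. {\bf 4}, Springer, Cham, 2021, 31--56; arXiv:1903.04477.

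\bibitem{gilmer-livingston} P.~Gilmer and C.~Livingston, {\em Signature jumps and Alexander polynomials for links}, Proc. Amer. Math. Soc. {\bf 144} (2016); arXiv:1508.04394.

\bibitem{kondo} H.~Kondo, {\em Knots of unknotting number 1 and their Alexander polynomials}, Osaka J. Math. {\bf 16} (1979), 551--559.

\bibitem{levine2} J.~Levine, {\em A characterization of knot polynomials}, Topology {\bf 4} (1965), 135--141.

\bibitem{levine} J.~Levine, {\em Knot cobordism groups in codimension two}, Comment. Math. Helv. {\bf 44} (1969), 229--244.

\bibitem{levine3} J.~Levine, {\em Metabolic and hyperbolic forms from knot theory}, J. Pure Appl. Algebra {\bf 58} (1989), 251--260.

\bibitem{liv-witt} C.~Livingston, {\em Knot 4--genus and the rank of classes in $W(\qq(t))$}, Pacific J. Math. {\bf 252} (2011); arXiv:0912.1022.

\bibitem{liv-sig} C.~Livingston, {\em Signature functions of knots}, Proc. Amer. Math. Soc. {\bf 146} (2018); arXiv:1709.00732.

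\bibitem{liv-unknot} C.~Livingston, {\em Signature invariants related to the unknotting number}, arXiv:1710.10530.

\bibitem{milnor} J.~Milnor, {\em On isometries of inner product spaces}, Invent. Math. {\bf 8} (1969), 83--97.

\bibitem{nagel-powell} M.~Nagel and M.~Powell, {\em Concordance invariance of Levine-Tristram signatures of links}, Doc. Math. {\bf 22} (2017), 25--43.

\bibitem{omeara} O.~T.~O'Meara, {\em Introduction to quadratic forms}, Grundlehren Math. Wiss. {\bf 117}, Springer, Berlin, 1963.

\bibitem{stoltzfus} N.~Stoltzfus, {\em Unraveling the integral knot concordance group}, Mem. Amer. Math. Soc. {\bf 12} (1977), no.~192.

\bibitem{tristram} A.~Tristram, {\em Some cobordism invariants for links}, Proc. Camb. Phil. Soc. {\bf 66} (1969), 251--264.

\end{thebibliography}
\end{document}
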